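# Credible Cooperation in Concurrent Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooperative rational verification asks which temporal properties hold in those outcomes of a multi-agent system that no coalition can profitably abandon. The answer depends on which reactions a deviating coalition takes seriously. The core takes every reaction seriously, however irrational, and the more discriminating strong core can be empty. The standard remedy in game theory is recursive: a reaction is credible only if it is itself stable. We determine what this remedy costs. We adapt the *recursive core* to concurrent games and prove that, with LTL goals, it is never empty. Its verification problems are 2ExpTime-complete, as for the core, although its definition nests as many deviations as there are players. Win/lose preferences are essential: with three payoff values, the same problems become Tower-complete. Verifying *coalition-proof Nash equilibria* is also Tower-complete, even in turn-based games that pay only at sinks. With mean-payoff preferences, verification is undecidable for both concepts.

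**Keywords:** Concurrent games; Cooperative games; Credible threats; Coalition-proof equilibrium; Rational verification

## 1. Introduction

A system of self-interested agents does not exhibit every behaviour that its rules allow. It exhibits those that the agents have reason to sustain. *Rational verification* [8] makes this precise. The system is modelled as a concurrent game, and a temporal property is checked against the outcomes selected by a game-theoretic solution concept.

Gutierrez, Kowara, Kraus, Steeples and Wooldridge [9] extended this programme to agents who can sign binding agreements. Their solution concept is the *core*: an outcome is stable if no coalition can secure something better for all its members, whatever the others do. With LTL goals, the core is never empty and its verification is 2ExpTime-complete.

The core has a defect, which they point out. An outcome may be stable only because the other players threaten a reaction that they would never carry out. They therefore propose a *strong core*, which discounts some threats. But the strong core can be empty with four players, and their algorithm for it takes triply exponential time. This leaves a basic question: *can we insist on credibility without losing existence or increasing the cost of verification?*

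Game theory has a standard account of credibility. A reaction, or a deviation, counts only if it survives the same test as the original outcome. Applied to the players left behind by a deviation, this principle gives the *recursive core* [11, 12]. Applied to the deviators themselves, it gives *coalition-proof Nash equilibrium* [4], which [9] mentions but does not analyse. Both definitions nest as many deviations as there are players, so translating them directly into a strategy logic gives only a non-elementary algorithm.

We show that the answer to the question is yes for win/lose goals, and that it fails badly beyond them.

| | LTL goals | Payoffs at sinks | Mean-payoff |
|---|---|---|---|
| Recursive core | Never empty; 2ExpTime-complete | Tower-complete, with payoffs in $\{0,1,2\}$ | Undecidable |
| Coalition-proof equilibrium | Same as strong Nash equilibrium | Tower-complete, even turn-based | Undecidable |

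Non-elementary lower bounds are known for strategy logics, where the quantifier structure is part of the input. Here they arise from fixed solution concepts over finitely many outcomes.

**Structure of the paper.**

- Section 2 fixes the model and states the known results that we use.
- Section 3 defines the two solution concepts and treats LTL goals.
- Section 4 treats games that pay at sinks.
- Section 5 treats mean-payoff games.
- Section 6 discusses related work and open problems.

## 2. Preliminaries

### 2.1. Games

We use the model of [1, 9]. A **concurrent game structure** has a finite set $\mathrm{Ag}$ of $n$ players, a finite set $\mathrm{St}$ of states, an initial state, finite action sets $\mathrm{Ac}_i$, and a transition function $\mathrm{St}\times\prod_i\mathrm{Ac}_i\to\mathrm{St}$. States are labelled with atomic propositions. The structure is **turn-based** if at each state only one player's action affects the successor. A **sink** is a state that cannot be left.

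A **strategy** of player $i$ is a function $\mathrm{St}^+\to\mathrm{Ac}_i$. A **profile** $\sigma$ consists of one strategy per player and determines a run $\rho(\sigma)$. A **coalition** is a non-empty set of players, and $\sigma_C$ denotes a joint strategy of $C$. Strategies may use unbounded memory, except that a profile given as input to an algorithm consists of finite-state machines.

### 2.2. Preferences

We write $\tau\succ_i\sigma$ if player $i$ strictly prefers $\tau$ to $\sigma$.

In an **LTL game**, player $i$ has an LTL goal $\gamma_i$ and cares only whether it holds. The set of **winners** is $W(\sigma)=\{i:\rho(\sigma)\models\gamma_i\}$.

In a **mean-payoff game**, player $i$ has rational state weights $w_i$ and maximises
$$\mathrm{mp}(w_i)=\liminf_{m\to\infty}\frac1m\sum_{t<m}w_i(\rho[t]).$$
Scaling makes the weights integers without changing preferences. A **sink game** is a mean-payoff game in which only sinks have non-zero weights. A run of a sink game pays the weights of the sink that it reaches, or $0$ if it reaches none.

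### 2.3. Known Results

The class **Tower** [21] consists of the problems solvable in time bounded by a tower of exponentials of elementary height. Hardness is defined by elementary reductions, and Tower-hard problems have no elementary algorithm. We use the following facts.

- **(K1)** An LTL formula of size $m$ translates into a deterministic parity automaton with $2^{2^{O(m)}}$ states and $2^{O(m)}$ priorities [17]. Whether some run of a structure satisfies an LTL formula is decidable in PSpace [22].
- **(K2)** Consider a two-player turn-based game with $M$ positions, each carrying a subset of $c$ colours. If the winner depends only on the set of colours seen infinitely often, then latest appearance records solve the game in time $(M\cdot c!)^{O(c)}$ [24].
- **(K3)** It is 2ExpTime-hard to decide whether the first player of a two-player game can enforce a given LTL formula [2, 18].
- **(K4)** Satisfiability of first-order sentences over non-empty finite words, with order and letter predicates, is Tower-hard [21, 23]. Monadic second-order logic (MSO) over the infinite tree is decidable in Tower [19].
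- **(K5)** The following problem is undecidable [25]. We are given a finite two-player turn-based arena with several weight functions, and a Boolean combination of comparisons between rational thresholds and lower or upper limit averages. We ask whether the first player can enforce this condition.

## 3. Credible Cooperation with LTL Goals

### 3.1. Defining Credibility

A **commitment** $\kappa$ is a joint strategy of a possibly empty set of players. The remaining players are **free**. Let $\mathrm{Ext}(\kappa)$ be the set of profiles that agree with $\kappa$. If $C$ is a coalition of free players, then $\kappa\sigma_C$ is the commitment obtained by adding $\sigma_C$.

A coalition that deviates commits to a joint strategy, and the remaining players then face a smaller cooperative game. We ask that their reaction be stable in that game.

**Definition 1.** The sets $\mathrm{RC}(\kappa)$ and $\mathrm{Resp}(\kappa)$ are defined by induction on the number of free players.

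1. A coalition $C$ of free players **blocks** $\sigma\in\mathrm{Ext}(\kappa)$ at $\kappa$ if it has a joint strategy $\sigma'_C$ such that $\tau\succ_i\sigma$ for all $i\in C$ and all $\tau\in\mathrm{Resp}(\kappa\sigma'_C)$.
2. $\mathrm{RC}(\kappa)$ is the set of profiles in $\mathrm{Ext}(\kappa)$ that no coalition blocks at $\kappa$.
3. $\mathrm{Resp}(\kappa)$ is $\mathrm{RC}(\kappa)$ if this set is non-empty, and $\mathrm{Ext}(\kappa)$ otherwise.

The **recursive core** of the game is $\mathrm{RC}(\varnothing)$.

The third clause follows Kóczy [12]: if no reaction is stable, the deviators can rule nothing out. Replacing $\mathrm{Resp}$ by $\mathrm{Ext}$ in the first clause gives the core of [9]. Hence the recursive core is contained in the core.

Whether a profile is blocked at $\kappa$ depends only on its payoffs, so we also speak of blocking a run or a sink. We often use the following consequence of $\mathrm{Resp}$ being non-empty:

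> **(B)** If $\sigma$ is best in $\mathrm{Ext}(\kappa)$ for every free player, then $\sigma\in\mathrm{RC}(\kappa)$.

**Example 2.** In a single round, player 1 chooses $a$ or $b$ and player 2 chooses $c$ or $d$. After $a$, only player 2 wins. After $(b,c)$ both win, and after $(b,d)$ neither does. The profile $(a,d)$ lies in both the core and the strong core of [9]. It rests on player 2's threat to answer $b$ by giving up her own goal. Once player 1 has committed to $b$, the only stable reaction is $c$. So player 1 blocks $(a,d)$, and the recursive core is $\{(b,c)\}$.

The second concept concerns agreements that are not binding.

**Definition 3** ([4])**.** A deviation $\sigma'_C$ from $\sigma$ is **improving** if $(\sigma'_C,\sigma_{-C})\succ_i\sigma$ for all $i\in C$. It is **self-enforcing** if no proper subcoalition of $C$ has a self-enforcing improving deviation from $(\sigma'_C,\sigma_{-C})$. A profile is **coalition-proof** if no coalition has a self-enforcing improving deviation from it.

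In an LTL game, every member of a coalition wins after an improving deviation, so none can improve further. Coalition-proof equilibria then coincide with strong Nash equilibria. We return to them in Section 4.

### 3.2. Decision Problems

Call a profile *stable* if it satisfies the solution concept under consideration. The three **verification problems** are as follows.

> **Membership.** *Given:* a game and a finite-state profile $\sigma$. *Question:* is $\sigma$ stable?
>
> **E-Stable.** *Given:* a game and an LTL formula $\varphi$. *Question:* does $\rho(\sigma)\models\varphi$ hold for some stable $\sigma$?
>
> **A-Stable.** *Given:* a game and an LTL formula $\varphi$. *Question:* does $\rho(\sigma)\models\varphi$ hold for every stable $\sigma$?

Each of our reductions produces a sink $o$ and a memoryless profile reaching $o$. This profile is stable exactly when some stable profile reaches $o$. One reduction therefore serves for all three problems, up to complementation.

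### 3.3. Non-Emptiness of the Recursive Core

Fix an LTL game. Let $C$ be a coalition of players who are free at $\kappa$.

- The pair $(C,\sigma_C)$ is **secure** at $\kappa$ if $C\subseteq W(\tau)$ for every $\tau\in\mathrm{Ext}(\kappa\sigma_C)$.
- It is **credible** at $\kappa$ if, for every $\tau\in\mathrm{Ext}(\kappa\sigma_C)$ with $C\not\subseteq W(\tau)$, some pair $(D,\sigma_D)$ is credible at $\kappa\sigma_C$ and satisfies $D\cap W(\tau)=\varnothing$.

The second definition is by induction on the number of free players. Secure pairs are credible. We call a coalition secure or credible if it belongs to such a pair. The secure coalitions at $\varnothing$ are the fulfilled coalitions of [9].

A commitment can destroy another coalition's credibility, because it removes players on whose self-interest that coalition relied. A secure commitment never does so.

**Lemma 4.** *Suppose that $(A,\sigma_A)$ is secure at $\kappa$, that $(C,\sigma_C)$ is credible at $\kappa$, and that $A\cap C=\varnothing$. Then $(C,\sigma_C)$ is credible at $\kappa\sigma_A$.*

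*Proof.* We use induction on the number of players free at $\kappa$. Let $\tau\in\mathrm{Ext}(\kappa\sigma_A\sigma_C)$ satisfy $C\not\subseteq W(\tau)$. Some pair $(D,\sigma_D)$ is credible at $\kappa\sigma_C$ and has $D\cap W(\tau)=\varnothing$. Since $A\subseteq W(\tau)$, the coalitions $A$ and $D$ are disjoint. The pair $(A,\sigma_A)$ is still secure at $\kappa\sigma_C$. By induction, $(D,\sigma_D)$ is credible at $\kappa\sigma_C\sigma_A$, as required. ∎

**Lemma 5.** *Every coalition that is credible at $\kappa$ is contained in a coalition that is secure at $\kappa$.*

*Proof.* Let $(C,\sigma_C)$ be credible at $\kappa$. We use induction on the number of players free at $\kappa\sigma_C$, for all $\kappa$ simultaneously. If the pair is secure, we are done. Otherwise, some pair is credible at $\kappa\sigma_C$. By induction, some pair $(A,\sigma_A)$ is secure at $\kappa\sigma_C$.

We claim that $(C\cup A,\sigma_C\sigma_A)$ is credible at $\kappa$. Let $\tau\in\mathrm{Ext}(\kappa\sigma_C\sigma_A)$ satisfy $C\cup A\not\subseteq W(\tau)$. Since $A\subseteq W(\tau)$, we have $C\not\subseteq W(\tau)$. So some coalition $D$ disjoint from $W(\tau)$ is credible at $\kappa\sigma_C$. It is disjoint from $A$, and by Lemma 4 it is credible at $\kappa\sigma_C\sigma_A$. This proves the claim, and the induction hypothesis applies to $C\cup A$. ∎

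**Theorem 6.** *In every LTL game, and for every commitment $\kappa$:*

1. *$\mathrm{RC}(\kappa)$ consists of the profiles $\sigma\in\mathrm{Ext}(\kappa)$ such that $W(\sigma)$ meets every coalition that is credible at $\kappa$;*
2. *$\mathrm{RC}(\kappa)\ne\varnothing$.*

*In particular, the recursive core is non-empty. It contains every profile under which all members of some inclusion-maximal fulfilled coalition win.*

*Proof.* We use induction on the number of free players. By the induction hypothesis, $\mathrm{Resp}(\kappa\sigma'_C)=\mathrm{RC}(\kappa\sigma'_C)$ for every coalition $C$, and this set is described by (1). Thus $C$ blocks $\sigma$ using $\sigma'_C$ exactly when $C\cap W(\sigma)=\varnothing$ and $(C,\sigma'_C)$ is credible at $\kappa$. This proves (1).

For (2), let $(A,\sigma_A)$ be secure at $\kappa$ with $A$ inclusion-maximal, taking $A=\varnothing$ if there is no secure pair. Choose any $\sigma\in\mathrm{Ext}(\kappa)$ with $A\subseteq W(\sigma)$. Such a profile exists.

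Suppose that a coalition $C$ is credible at $\kappa$ and disjoint from $W(\sigma)$. Then it is disjoint from $A$, so it is credible at $\kappa\sigma_A$ by Lemma 4. By Lemma 5, some coalition $A'$ is secure at $\kappa\sigma_A$. But then $A\cup A'$ is secure at $\kappa$, contradicting maximality. Hence $\sigma\in\mathrm{RC}(\kappa)$. ∎

The proof uses only that each player either wins or loses under each profile. It therefore applies to arbitrary win/lose games, including those with imperfect information or almost-sure goals. It also shows that in such games the fallback in clause 3 of Definition 1 is never used.

### 3.4. Verifying the Recursive Core

In the definition of credibility, further credible pairs occur only positively. All their strategies can therefore be chosen at once, and the nested alternations disappear.

A **scheme** for $C$ is a set $\mathcal S$ of non-empty sequences of pairwise disjoint coalitions. All its sequences begin with $C$, it contains $(C)$, and it is closed under non-empty prefixes. Write $C_u$ for the last coalition of a sequence $u$.

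An **implementation** assigns to each $u\in\mathcal S$ a joint strategy $\sigma^u$ of $C_u$. Let $\kappa^u$ be the commitment formed by the strategies assigned to $u$ and its prefixes. The implementation is **valid** if, for all $u\in\mathcal S$ and all $\tau\in\mathrm{Ext}(\kappa^u)$,
$$C_u\subseteq W(\tau)\quad\text{or}\quad D\cap W(\tau)=\varnothing\ \text{ for some } uD\in\mathcal S. \tag{$*$}$$

**Lemma 7.** *A coalition $C$ is credible at $\varnothing$ if and only if some scheme for $C$ has a valid implementation.*

*Proof.* Given a valid implementation, induction from the longest sequences shows that each pair $(C_u,\sigma^u)$ is credible at the commitment formed by the proper prefixes of $u$.

Conversely, start from a credible pair for $C$. Having defined $\kappa^u$, add $uD$ to the scheme for each coalition $D$ that is credible at $\kappa^u$, and assign it a witnessing strategy. Condition $(*)$ is then the definition of credibility. ∎

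**Theorem 8.** *For the recursive core of LTL games, the three verification problems are 2ExpTime-complete. Hardness holds with two players.*

*Proof.* Let $m$ be the total size of the goals. A sequence of disjoint coalitions is determined by the index, if any, at which each player occurs. So a scheme has at most $(n+1)^n$ elements, and there are doubly exponentially many schemes.

Fix a scheme $\mathcal S$. We decide whether it has a valid implementation by solving a game between Eve and Adam. A position records a state $s$, a set $U\subseteq\mathcal S$ of *live* sequences, and the states of deterministic parity automata for the $n$ goals. Initially, $s$ is the initial state and $U=\mathcal S$. Each round has three steps.

1. Eve chooses a joint action $a^u$ of $C_u$ for every $u\in\mathcal S$.
2. Adam chooses a state $s'$, and the automata are updated.
3. A live sequence $u$ stays live if some action profile leads from $s$ to $s'$ and agrees with $a^{u'}$ for every prefix $u'$ of $u$, including $u$ itself.

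Let $W$ be the set of players whose automata accept the resulting sequence of states. Eve wins if $(*)$, with $W$ in place of $W(\tau)$, holds for every $u$ that stays live forever.

Once Eve's strategy is fixed, a play is determined by its sequence of states. Her strategies therefore correspond to implementations. A sequence $u$ stays live forever exactly when the sequence of states is the run of some profile in $\mathrm{Ext}(\kappa^u)$. So Eve wins exactly when a valid implementation exists.

Colour each position with its live sequences and with the pairs $(i,\text{priority of the } i\text{th automaton})$. The set of live sequences only shrinks, so the colours seen infinitely often determine the winner. There are at most $(n+1)^n+2^{O(m)}$ colours. By (K1), the number of positions, including Eve's choices, is doubly exponential. By (K2), the game can be solved in doubly exponential time.

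Lemma 7 now lets us list all coalitions that are credible at $\varnothing$ in 2ExpTime. For E-Stable, we consider each set $W$ that meets all of them, and ask whether some run satisfies
$$\varphi\wedge\bigwedge_{i\in W}\gamma_i\wedge\bigwedge_{i\notin W}\neg\gamma_i .$$
This is correct by Theorem 6. A-Stable is the complement of E-Stable for $\neg\varphi$. For Membership, we compute the winners of the ultimately periodic run of the given profile.

For hardness, take an instance of (K3). Add an initial state in which player 1 either starts the given game or moves to a new sink $o$. His goal is to start the game and satisfy the given formula, and player 2 has the opposite goal. The coalition $\{1,2\}$ is not secure. By Lemma 5, $\{1\}$ is therefore credible exactly when it is secure. So a profile reaching $o$ lies in the recursive core exactly when player 1 cannot enforce the formula. ∎

## 4. Games with Payoffs at Sinks

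We now allow a player to distinguish more than two outcomes.

**Theorem 9.** *For sink games, the three verification problems are Tower-complete for each of the following:*

1. *the recursive core, even when all payoffs lie in $\{0,1,2\}$;*
2. *coalition-proof equilibrium, even in turn-based games.*

*Deciding whether the recursive core is non-empty is also Tower-complete.*

For the upper bounds, view strategies as labellings of the tree of histories. MSO can express that the run of a profile reaches a given sink, reaches no sink, or satisfies $\varphi$. It can also express that a strategy is computed by a given finite-state machine. There are finitely many payoff vectors, so unfolding Definition 1 or Definition 3 gives an MSO sentence of elementary size. Now apply (K4).

The rest of this section proves the lower bounds.

### 4.1. Races

Fix finite alphabets $\Sigma_1,\dots,\Sigma_k$ and sequences $X_i\in\Sigma_i^\omega$. A **condition** is a property of a position $t\in\mathbb N$ that depends only on $\min(t,2)$ and the letters $X_1(t),\dots,X_k(t)$.

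A **race** is a triple $\ell=(b_\ell,\alpha_\ell,\beta_\ell)$, where $b_\ell\in\{0,1\}$ and $\alpha_\ell,\beta_\ell$ are conditions. It **holds** if it has a **witness**: a position $t\equiv b_\ell\pmod 2$ such that $\alpha_\ell$ holds at $t$, and $\beta_\ell$ holds at no earlier position of the other parity.

Given a finite non-empty set of races, define
$$\Theta_{k+1}(X_1,\dots,X_k)\iff\text{some race in the set holds},$$
$$\Theta_i(X_1,\dots,X_{i-1})\iff\exists X_i\ \neg\Theta_{i+1}(X_1,\dots,X_i)\qquad(1\le i\le k).$$

**Lemma 10.** *Deciding $\Theta_1$ is Tower-hard.*

*Proof.* We reduce from first-order satisfiability over finite words. Take a sentence in negation normal form. Until the last step, all conditions are false at positions $0$ and $1$, and we consider only positions $t\ge2$.

The outermost variable $X_1$ is existential. At each position it supplies a letter and a bit $E$. We require that $E$ is set at some even and some odd position, and that the first such positions $e_0$ and $e_1$ satisfy $e_0<e_1$. This is the conjunction of the races $(0,E,E)$ and $(1,E,\mathrm{false})$. The encoded word consists of the letters at the even positions up to $e_0$.

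A bit sequence $X$ encodes an even position $x\le e_0$, namely the first even position at which $X\vee E$ holds. Similarly, a bit sequence $Y$ encodes an odd position $y\le e_1$. Every position in these ranges has an encoding. Then
$$x<y\iff(0,\,X\vee E,\,Y\vee E),\qquad y<x\iff(1,\,Y\vee E,\,X\vee E).$$

Let $x,x'$ be even positions and $A$ a set of letters. With $y$ ranging over the encoded odd positions,
$$x<x'\iff\exists y\,(x<y\wedge y<x'),\qquad x\le x'\iff\forall y\,(y<x'\vee x<y),$$
$$\mathrm{letter}(x)\in A\iff\forall y\,\Bigl(y<x\ \vee\ \bigl(0,\ (X\vee E)\wedge\mathrm{letter}\in A,\ Y\vee E\bigr)\Bigr).$$
For the last equivalence from left to right, $x$ is a witness whenever $y>x$. From right to left, take $y=x+1\le e_1$; the only possible witness is then $x$.

These formulae express all atoms and their negations without negating a race. Passing to prenex and conjunctive normal form, we obtain a quantified conjunction of clauses, each a disjunction of races.

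It remains to remove the conjunction. Add an innermost universal variable $J$ whose letters are clause indices. Replace each race $(b,\alpha,\beta)$ of clause $j$ by
$$\bigl(b,\ \alpha,\ \beta\vee[\,t=1-b\wedge J(t)\ne j\,]\bigr).$$
The new race holds exactly when the old one holds and $J(1-b)=j$. For each $j\ne j'$, add the race
$$\bigl(1,\ [\,t=1\wedge J(t)=j'\,],\ [\,t=0\wedge J(t)\ne j\,]\bigr),$$
which holds exactly when $J(0)=j$ and $J(1)=j'$. All the original clauses hold if and only if, for every $J$, one of the new races holds.

Finally, insert variables over one-letter alphabets so that the quantifiers alternate, beginning with $\exists$ and ending with $\forall$. The resulting sentence is $\Theta_1$, and its size is elementary. ∎

### 4.2. The Recursive Core

With three payoff values, two players may each gain by committing first, and the recursive core may be empty. We use this to simulate negation.

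A **gated game** over a finite rooted tree is a mean-payoff game of the following form. Each node $v$ contributes an **entrant** $e_v$ and a **guard** $g_v$, and there may be further players. In the initial state:

- $e_v$ chooses *out* or a child of $v$; if $v$ is a leaf, he chooses *out* or *in*;
- $g_v$ chooses *allow* or *fight*.

The successor state is found by walking down from the root. At node $v$, if $e_v$ chose *out*, play moves to a sink $o_v$. Otherwise, if $g_v$ chose *fight*, it moves to a sink $\bot$. Otherwise the walk continues to the chosen child or, at a leaf, play enters the **interior** of the game. The interior cannot reach the initial state or any $o_v$.

All payoffs lie in $[0,2]$, subject to three rules:

- $\bot$ pays everybody $0$;
- $o_v$ pays $1$ to $e_v$ and to the guards of the proper ancestors of $v$, and pays $2$ to everybody else;
- runs through the interior pay each guard at most $1$.

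A commitment **leads to** $v$ if it commits exactly the entrants of the proper ancestors of $v$, and each of them chooses the next node on the path to $v$.

**Lemma 11.** *Suppose that $\kappa$ leads to $v$.*

1. *$\mathrm{RC}(\kappa)$ is either empty or consists of all profiles in $\mathrm{Ext}(\kappa)$ that reach $o_v$.*
2. *It is empty if and only if $e_v$ has a strategy $\sigma$ such that every profile in $\mathrm{Resp}(\kappa\sigma)$ pays him more than $1$.*
3. *If $v$ is not a leaf, it is empty if and only if $e_v$ has a strategy $\sigma$ that chooses a child and satisfies $\mathrm{RC}(\kappa\sigma)\ne\varnothing$.*

*Proof.* Suppose that $g_v$ commits to fight. Only $o_v$ and $\bot$ remain possible. The sink $o_v$ is then stable by (B), while the remaining free players together block $\bot$ by moving to $o_v$. So this commitment gives $g_v$ payoff $2$. Every profile in $\mathrm{Ext}(\kappa)$ that does not reach $o_v$ pays him at most $1$, and is therefore blocked. This proves (1).

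Within $\mathrm{Ext}(\kappa)$, the sink $o_v$ is best for every free player except possibly $e_v$. Only $\{e_v\}$ can block it, which proves (2).

For (3), choosing *out* pays $e_v$ at most $1$. If $\sigma$ chooses a child $v'$, then $\kappa\sigma$ leads to $v'$. If $\mathrm{RC}(\kappa\sigma)$ is non-empty, all its profiles reach $o_{v'}$ and pay $e_v$ the value $2$. If it is empty, $\mathrm{Resp}(\kappa\sigma)$ contains a profile in which $g_v$ fights, and $e_v$ receives $0$. ∎

*Proof of the lower bounds for the recursive core in Theorem 9.* Given an instance of Lemma 10, build a gated game over the path $1,\dots,k+1$. Write $P=e_{k+1}$, and add a **tester** $Z_\ell$ for each race $\ell$.

The interior runs through positions $t=0,1,\dots$, recording only $\min(t,2)$ and the parity of $t$. At each position the following choices are made simultaneously. Each $e_i$ with $i\le k$ plays a letter of $\Sigma_i$. Player $P$ waits or names a race. Each tester waits or objects. The successor is determined as follows.

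- If $P$ names $\ell$, play moves to a sink $\mathsf{claim}_\ell$ when $t\equiv b_\ell$ and $\alpha_\ell$ holds. Otherwise it moves to $\bot$.
- If $P$ waits and some $Z_\ell$ objects, where $t\not\equiv b_\ell$ and $\beta_\ell$ holds, play moves to a sink $\mathsf{stop}$.
- In all other cases, play moves to the next position.

The sink $\mathsf{stop}$ pays everybody $1$. The sink $\mathsf{claim}_\ell$ pays $0$ to $Z_\ell$, pays $2$ to $P$ and the other testers, and pays $1$ to everybody else.

Only one history leads to each position. So the interior strategy of $e_i$, for $i\le k$, is just a sequence $X_i$. Let $\kappa$ lead to the leaf and fix $X_1,\dots,X_k$. We claim that $\mathrm{RC}(\kappa)$ is empty exactly when some race holds.

By Lemma 11(2), we must examine the commitments of $P$. He can hope for more than $1$ only if he chooses *in* and first names a race $\ell$ at a position $t\equiv b_\ell$ where $\alpha_\ell$ holds. Fix such a commitment. The free players are now the guards and the testers, and the possible sinks are among $\mathsf{claim}_\ell$, $\mathsf{stop}$ and $\bot$. The guards block $\bot$ by all committing to allow. They can still do so after any commitment by testers.

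Suppose first that $t$ is not a witness. Then $Z_\ell$ can commit to a successful objection before $t$. Only $\mathsf{stop}$ and $\bot$ remain, and by (B) the stable outcome is $\mathsf{stop}$. So $Z_\ell$ blocks $\mathsf{claim}_\ell$. Whether or not any stable profile remains, some response to $P$'s commitment pays him at most $1$.

Now suppose that $t$ is a witness. Only $Z_\ell$ could gain by leaving $\mathsf{claim}_\ell$. But after any commitment of his, this sink is still reachable, and it is stable by (B). So $\mathsf{claim}_\ell$ is not blocked. If $\mathsf{stop}$ is reachable, the other testers block it by all committing to wait. Indeed, only $\mathsf{claim}_\ell$ and $\bot$ then remain, and the former is the stable outcome. Hence every response to $P$'s commitment pays him $2$.

This proves the claim. By Lemma 11(3) and downward induction, a commitment leading to node $i$ has empty $\mathrm{RC}$ exactly when $\Theta_i$ holds. So the recursive core is empty if $\Theta_1$ holds. Otherwise it consists of all profiles reaching $o_1$. ∎

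### 4.3. Coalition-Proof Equilibria

*Proof of the lower bound for coalition-proof equilibria in Theorem 9.* We again reduce from Lemma 10. The players are $0,\dots,k$, together with the set
$$B=\{S,R_0,R_1\}\cup\{Z_\ell:\ell\text{ a race}\}.$$
Put $C_i=\{i,\dots,k\}\cup B$ for $0\le i\le k$, and $C_{k+1}=B$.

*The arena.* For $i=0,\dots,k$ in turn, player $i$ must consent to continue, and then $S$ either moves on or calls *vote $i$*. In vote $i$, each member of $C_{i+1}\setminus\{S\}$ in turn must accept. If all do, play reaches a sink $o_i$. If $S$ moves on after level $k$, each member of $B\setminus\{S\}$ in turn must consent, and play reaches position $0$. Every refusal leads to a sink $\bot$.

At position $t$, player $R_{t\bmod2}$ either moves to position $t+1$ or exits. After an exit, players $1,\dots,k$ announce letters, in that order. The exiting player then names a race $\ell$, and $Z_\ell$ accepts or refuses. If he accepts, play moves to

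- $\mathsf{claim}_\ell$, if $t\equiv b_\ell$ and $\alpha_\ell$ holds;
- $\mathsf{stop}_\ell$, if $t\not\equiv b_\ell$ and $\beta_\ell$ holds.

In all other cases it moves to $\bot$. Positions are recorded through $\min(t,2)$ and parity, so the arena is finite and turn-based.

Let $X_i(t)$ be the letter that player $i$ announces after an exit at $t$. It depends only on the strategies of players $1,\dots,i$, and player $i$ can realise any sequence $X_i$.

*Payoffs.* The sink $o_i$ pays $i+1$ to the members of $C_i$. Write $D_\ell=\{Z_\ell,R_{1-b_\ell}\}$. The sink $\mathsf{claim}_\ell$ pays $k+2$ to the members of $D_\ell$ and $k+3$ to the other members of $B$. The sink $\mathsf{stop}_\ell$ pays $k+3$ to the members of $D_\ell$. All other payoffs are $0$.

Call a profile **tight at level $i$** if it reaches $o_i$ and every member of $C_{i+1}\setminus\{S\}$ refuses at all his consent states and in all votes other than vote $i$.

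*Claim.* Let $1\le i\le k+1$, and let $\sigma$ reach $o_{i-1}$. Evaluate $\Theta_i$ on the sequences given by $\sigma$.

- **(a)** If $\Theta_i$ holds, then $C_i$ has a self-enforcing improving deviation from $\sigma$.
- **(b)** If $\Theta_i$ fails and $\sigma$ is tight at level $i-1$, then no coalition contained in $C_{i-1}$ has one.

We use downward induction, beginning with $i=k+1$.

For (a), let $t$ be a witness for a race $\ell$. The coalition $B$ deviates so that play exits at $t$ and reaches $\mathsf{claim}_\ell$, with all testers refusing after every other exit or choice of race. This is improving. Only members of $D_\ell$ could gain further. They cannot obtain the acceptance of another tester, so they would need $\mathsf{stop}_\ell$. Since $R_{b_\ell}$ exits at $t$, this requires an earlier position of the other parity at which $\beta_\ell$ holds. There is none, so the deviation is self-enforcing.

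For (b), player $k$ already has his maximum payoff, so an improving coalition lies within $B$. It must get past level $k$. By tightness, every member of $B$ must then change strategy. All of them gain only if play reaches some $\mathsf{claim}_\ell$, say by an exit at $t$. Since no race holds, $t$ is not a witness. The proper subcoalition $D_\ell$ can therefore exit earlier and reach $\mathsf{stop}_\ell$. This gives both its members their maximum payoff, so it is a self-enforcing improving deviation. Hence the deviation of $B$ is not self-enforcing.

Now let $i\le k$. For (a), choose $X_i$ so that $\Theta_{i+1}$ fails. Let $C_i$ deviate to a profile that is tight at level $i$ and in which player $i$ plays $X_i$. This is improving, and it is self-enforcing by (b) for $i+1$.

For (b), player $i-1$ already has his maximum payoff, so an improving coalition $D$ lies within $C_i$. It must reach a sink beyond player $i$'s consent state, so $i\in D$ by tightness. The only such sink that benefits player $i$ is $o_i$. By tightness again, reaching $o_i$ requires $D=C_i$. Since $\Theta_i$ fails, $\Theta_{i+1}$ holds for the new sequence $X_i$. By (a) for $i+1$, the deviation is not self-enforcing. This proves the claim.

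Finally, take $i=1$ and recall that $C_0=\mathrm{Ag}$. If $\Theta_1$ holds, no coalition-proof profile reaches $o_0$. If it fails, every profile that is tight at level $0$ is coalition-proof, and there is a memoryless such profile. ∎

## 5. Mean-Payoff Games

The core of mean-payoff games is decidable for finite-memory strategies [10]. With unrestricted strategies, either notion of credibility is expressive enough to simulate the games of (K5).

**Theorem 12.** *For mean-payoff games, the three verification problems are undecidable for both the recursive core and coalition-proof equilibrium. It is also undecidable whether the recursive core is non-empty.*

Let $(\mathcal A,\Phi)$ be an instance of (K5). We may shift the thresholds to $0$, move weights from edges to states by subdividing edges, and scale them so that $|w|<1$. The upper limit average of $w$ is $-\mathrm{mp}(-w)$. So we may assume that $\Phi$ is a Boolean combination of atoms $\mathrm{mp}(w)>0$ and $\mathrm{mp}(w)<0$. We must decide whether
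$$\exists\sigma_1\,\forall\sigma_2\quad\rho(\sigma_1,\sigma_2)\models\Phi. \tag{$\dagger$}$$

In both reductions, the initial round selects an atom and play may then enter $\mathcal A$. It always enters at the same state. The strategies $\sigma_1$ and $\sigma_2$ therefore cannot depend on the selected atom.

### 5.1. The Recursive Core

*Proof of Theorem 12 for the recursive core.* Write $\Phi$ as a tree whose leaves are atoms and whose inner nodes each denote the disjunction of the negations of their children. Place a path $r_1,r_2$ above it, with $r_1$ as the root.

Build a gated game over this tree, adding a tester $Z_v$ for each leaf $v$. In the initial round each tester chooses whether to veto. If the walk passes through leaf $v$, play moves to a sink $z_v$ when $Z_v$ vetoes, and enters $\mathcal A$ otherwise. In $\mathcal A$, the entrants $e_{r_1}$ and $e_{r_2}$ control the two players.

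All weights in $\mathcal A$ and at the sinks $z_v$ are $1$, with the following exceptions for each leaf $v$, whose atom concerns a weight function $w$.

- Player $Z_v$ has weight $1+w$ in $\mathcal A$.
- If the atom is $\mathrm{mp}(w)>0$, then $e_v$ has weight $2$ in $\mathcal A$.
- If the atom is $\mathrm{mp}(w)<0$, then $e_v$ has weight $2$ at $z_v$.

Let $\kappa$ lead to a leaf $v$. It fixes $\sigma_1$ and $\sigma_2$, and hence a run $\rho$ through $\mathcal A$. Suppose that $e_v$ commits to *in*. The possible outcomes are $\rho$, $z_v$ and $\bot$. Consider this commitment, or any extension of it in which $Z_v$ is free and no guard on the path to $v$ is committed to fight.

We claim that the stable outcomes are exactly those among $\rho$ and $z_v$ that are optimal for $Z_v$. We use induction on the number of free players.

Everybody has a positive payoff at $\rho$ and at $z_v$, so the free players together block $\bot$. If $Z_v$ commits to one of these two outcomes, it becomes the only stable outcome: it is stable by (B), and $\bot$, if still possible, is blocked as before. So he blocks an outcome that is not optimal for him.

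A coalition that blocks an optimal outcome cannot contain $Z_v$. If it commits a guard on the path to fight, it obtains $\bot$. Otherwise, by induction, the outcome remains among the stable responses. In neither case does the coalition block it. This proves the claim.

Thus $e_v$ can ensure more than $1$ exactly when $Z_v$ strictly prefers the outcome that pays $e_v$ the value $2$. This happens exactly when the atom of $v$ holds on $\rho$.

By Lemma 11, $\mathrm{RC}(\kappa)$ at a node of the formula tree is empty exactly when its subformula holds on $\rho$. Applying Lemma 11(3) at $r_2$ and then at $r_1$ shows that the recursive core is empty exactly when $(\dagger)$ holds. Otherwise it consists of all profiles reaching $o_{r_1}$. ∎

### 5.2. Coalition-Proof Equilibria

*Proof of Theorem 12 for coalition-proof equilibria.* This time, write $\Phi$ as a tree whose inner nodes each denote the conjunction of the negations of their children. Its leaves, called **tests**, have the form $\mathrm{mp}(w)>0$ or $\mathrm{mp}(w)\ge0$. Below each test of the second kind, attach one child, its **auditor**. Above the tree, place a path $r_0,r_1,r_2$, with $r_0$ as the root.

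The players are the nodes. Let $C_v$ be the subtree rooted at $v$, and let $d(v)$ be the depth of $v$. Players $r_1$ and $r_2$ control the two players of $\mathcal A$.

In the initial round, each player announces a node. Let $a^v$ be the action profile in which each player $u$ announces the lowest common ancestor of $u$ and $v$. If $v$ is a test, $a^v$ leads into $\mathcal A$. Otherwise it leads to a sink $o_v$ that pays $d(v)+1$ to the members of $C_v$. All other action profiles lead to $\bot$.

The weights in $\mathcal A$ are as follows.

- A test $v$ of the form $\mathrm{mp}(w)>0$ has weight $d(v)+w$.
- A test $v$ of the form $\mathrm{mp}(w)\ge0$ has weight $d(v)+1$, and its auditor has weight $d(v)+2+w$.

All unspecified weights are $0$. In particular, an auditor prefers his own sink to the run through $\mathcal A$ exactly when $\mathrm{mp}(w)<0$.

For a node $v$ of the formula tree, let $\Psi_v$ be its subformula. Put $\Psi_{r_2}=\exists\sigma_2\neg\Phi$ and $\Psi_{r_1}=\exists\sigma_1\neg\Psi_{r_2}$, so that $\Psi_{r_1}$ is $(\dagger)$. Free strategy variables are interpreted by the current profile.

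*Claim.* Let $p$ be neither a test nor an auditor, and let $\sigma$ announce $a^p$.

- **(a)** If $\Psi_v$ holds for a child $v$ of $p$, then $C_v$ has a self-enforcing improving deviation from $\sigma$.
- **(b)** If some $D\subseteq C_p$ has such a deviation, then $\Psi_v$ holds for some child $v$ of $p$.

We use induction from the leaves.

For (a), the members of $C_v$ switch to $a^v$. If $v$ is $r_1$ or $r_2$, it also adopts a strategy witnessing $\Psi_v$. Each member previously received $d(v)$ and now receives more. It remains to check that the deviation is self-enforcing.

- If $v$ is not a test, this follows from (b) for $v$.
- If $v$ is a strict test, $C_v$ is a singleton.
- If $v$ is a non-strict test, it has its maximum payoff. Its auditor alone can move only to his own sink or to $\bot$, and gains from neither.

For (b), player $p$ has his maximum payoff, so $p\notin D$ and he still announces himself. The deviation must therefore lead to $a^u$ for a proper descendant $u$ of $p$. Let $v$ be the child of $p$ on the path to $u$. Every member of $C_v$ changes his announcement, so $C_v\subseteq D$. Player $v$ gains only if $u=v$. The strategies of the proper ancestors of $v$ are unchanged. There are three cases.

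- If $v$ is a strict test, its gain means that $\Psi_v$ holds.
- If $v$ is a non-strict test, self-enforcement implies that its auditor cannot gain by announcing himself. So $\Psi_v$ holds.
- Otherwise, self-enforcement and (a) for $v$ imply that the statements of all children of $v$ fail under the new profile. Again $\Psi_v$ holds.

This proves the claim. Taking $p=r_0$, a profile reaching $o_{r_0}$ is coalition-proof exactly when $(\dagger)$ fails. ∎

## 6. Discussion and Related Work

### 6.1. Credibility in cooperative games

The core of [9] is an instance of Aumann's $\alpha$-core [3]. Ray [20] studied cores in which a blocking proposal must itself be stable. For games with externalities, Huang and Sjöström [11] and Kóczy [12] proposed solving the game of the remaining players by the same core concept. Definition 1 adapts their idea. Our deviators commit to a strategy before the others respond, as in the $\alpha$-core and in the sequential approach of Currarini and Marini [7]. We are not aware of an earlier general existence theorem for such a core under win/lose preferences.

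The recursive core and the strong core are incomparable. Example 2 gives a profile that lies only in the strong core. Conversely, by Theorem 6, the four-player game of [9] with an empty strong core has a non-empty recursive core.

Our lower bounds for the recursive core use the convention that an empty $\mathrm{RC}$ gives deviators no guarantee. Theorems 6 and 8 do not depend on any such convention.

### 6.2. Rational verification of concurrent games

The closest works are [9] and its mean-payoff sequel [10]. Najib [16] develops an alternating-time logic with mean-payoff guarantees and compares it with these core-based approaches.

Tracking which strategies remain consistent with the history, as in Theorem 8, is a known technique. It underlies the suspect games of Bouyer, Brenguier, Markey and Ummels [5], and related constructions appear for conjunctive fragments of strategy logics [15, 26]. What makes it applicable here is Theorem 6, which removes the only negation from the recursion. Our schemes have exponential size, so it also matters that the goal automata are built once and shared by all sequences in a scheme.

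Non-elementary lower bounds are known for Strategy Logic [14], for its Boolean-goal fragment [6], and for ATL with strategy contexts [13]. The idea of reading a strategy as a word along a single path comes from that literature. Those proofs can choose the formula. In Section 4, the alternation must instead be produced by the players' payoffs. Theorem 12 relies on Velner's undecidability theorem [25], and our contribution there is its simulation by the two solution concepts.

Two questions remain. First, the number of players grows with the input in the reductions of Section 4, and we do not determine the exact complexity for a fixed number of players. Second, our reductions in Sections 4.2 and 5 use the standard convention that strategies observe states rather than actions. The reduction in Section 4.3 does not need this convention, and we do not know whether the others can be made turn-based as well.
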